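\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\let\eps=\varepsilon

\title[Small codegree Tur\'an densities]{Small codegree Tur\'an densities by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The codegree Tur\'an density $\gamma(F)$ of a $k$-uniform hypergraph $F$ is the threshold for the normalised minimum codegree above which large hypergraphs must contain $F$. Piga and Sch\"ulke proved that for each $k\ge3$ it takes arbitrarily small positive values.

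We give a short, self-contained proof of their theorem. We work with a different hypergraph $F$, which can be embedded by a greedy choice and two applications of the pigeonhole principle. No supersaturation, blow-ups or Ramsey theory are needed.
\end{abstract}

\maketitle

\section{Introduction}

A $k$-graph $H=(V,E)$ is a hypergraph all of whose edges have $k$ vertices. Write $V^{(k-1)}$ for the family of $(k-1)$-subsets of $V$. The \emph{neighbourhood} of $e\in V^{(k-1)}$ is $N(e)=\{v\in V\colon e\cup\{v\}\in E\}$, and the \emph{minimum codegree} $\delta(H)$ is the least size of such a neighbourhood. For a $k$-graph $F$, let $\mathrm{ex}_{\mathrm{co}}(n,F)$ be the largest minimum codegree of an $n$-vertex $k$-graph with no copy of $F$. Mubayi and Zhao~\cite{MZ} showed that the limit
\[
\gamma(F)=\lim_{n\to\infty}\frac{\mathrm{ex}_{\mathrm{co}}(n,F)}{n}
\]
exists. It is called the \emph{codegree Tur\'an density} of $F$.

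The classical Tur\'an density, which counts edges instead, is either zero or at least $k!/k^k$ by a theorem of Erd\H os~\cite{E}. Mubayi and Zhao found that the codegree version has no such gap when $k\ge3$ and whole families of $k$-graphs may be forbidden. Piga and Sch\"ulke~\cite{PS} proved that forbidding one $k$-graph is enough.

\begin{thm}[Piga and Sch\"ulke]\label{thm:main}
Let $k\ge3$ and $\xi>0$. Then some $k$-graph $F$ satisfies $0<\gamma(F)<\xi$.
\end{thm}

Their examples are the \emph{zycles}. For $e,f\in V^{(k-1)}$ write $e\triangleright f$ if $f\subseteq N(e)$. The zycle $Z_L$ consists of pairwise disjoint $(k-1)$-sets $e_1,\dots,e_L$ and the edges required for $e_1\triangleright\dots\triangleright e_L\triangleright e_1$. The upper bound in~\cite{PS} is proved by finding one of several short zycles and then passing to a fixed long zycle by supersaturation. The latter step rests on a sampling lemma from~\cite{MZ}, on Erd\H os's theorem, and on Ramsey's theorem. The lower bound comes from a modified zero-sum construction and a case analysis.

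Li, Liu, Sch\"ulke and Sun~\cite{LLSS} used zycles to obtain further accumulation points of codegree Tur\'an densities, and Fang and Chen~\cite{FC} showed that $F$ in Theorem~\ref{thm:main} can be taken linear. Fang and Chen have a cleaner construction for the lower bound, but both papers quote the upper bound from~\cite{PS}. Ai, Ding, Liu and Yang~\cite{ADLY} extended the theorem to other minimum degree conditions, and Wang~\cite{W} determined the densities of many $3$-uniform zycles, again using supersaturation.

Here we avoid supersaturation altogether by cutting the zycle into short pieces that are joined at single vertices.

\begin{dfn}\label{dfn:F}
For $k\ge3$ and $\ell\ge1$, the vertex set of the $k$-graph $F_\ell$ is the disjoint union of $(k-1)$-sets $A_1,B_1,\dots,A_\ell,B_\ell$ and a set $\{w_1,\dots,w_\ell\}$ of $\ell$ further vertices. Its edges are those required for
\begin{equation}\label{eq:F}
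w_h\in N(A_h),\qquad A_h\triangleright B_h,\qquad w_{h+1}\in N(B_h)
\end{equation}
to hold for all $h\in[\ell]$, where $w_{\ell+1}=w_1$.
\end{dfn}

Theorem~\ref{thm:main} follows from the next result on taking an integer $t>1+1/\xi$ and $\ell=t!$.

\begin{thm}\label{thm:F}
Let $k\ge3$ and $t\ge2$, and let $\ell\ge1$ be divisible by each of $1,\dots,t-1$. Then
\[
\frac1{(k-1)^\ell+1}\le\gamma(F_\ell)\le\frac1t\,.
\]
\end{thm}

The complete proof is in Section~\ref{sec:F}. The relation $\triangleright$, the use of the pigeonhole principle along a sequence of $(k-1)$-sets, and the factorial length are taken from~\cite{PS}. Intersecting neighbourhoods are also used in~\cite{GPRS}, and pigeonholing on large families of tuples goes back, in this area, to Piga, Sales and Sch\"ulke~\cite{PSS}. The construction for the lower bound, together with its recurrence, is that of Fang and Chen~\cite{FC}; we only change the modulus, which removes the need for the lifting-the-exponent lemma. Our contribution is the choice of $F_\ell$ and the embedding argument, which fixes the vertices $w_h$ before the sets $A_h,B_h$ and then draws each pair $A_h,B_h$ from a separate greedy sequence.

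With one more averaging step, the argument also gives the form in which Piga and Sch\"ulke proved Theorem~\ref{thm:main}. This is shown in Section~\ref{sec:Z}, which is not needed for the results above.

\begin{thm}[Piga and Sch\"ulke]\label{thm:Z}
Let $k\ge3$ and $0<d\le1$. Then $\frac1{2(k-1)^L}\le\gamma(Z_L)\le d$ for some $L\ge k$.
\end{thm}

\section{Proof of Theorem~\ref{thm:F}}\label{sec:F}

Fix $k$, $t$ and $\ell$ as in the theorem. The index $h$ is always read modulo $\ell$.

\subsection{Upper bound}

Say that a tuple $(w_1,\dots,w_\ell)$ \emph{follows} a sequence of sets $X_1,\dots,X_t$ if for every $h$ there is an $i\in[t-1]$ with $w_h\in X_i$ and $w_{h+1}\in X_{i+1}$.

\begin{lemma}\label{lem:follow}
Let $\eps>0$, and let $X_1,\dots,X_t$ be subsets of a finite set $\Omega$, each of size at least $(1/t+\eps)|\Omega|$. Then at least $(\eps|\Omega|/t)^\ell$ tuples in $\Omega^\ell$ follow $X_1,\dots,X_t$.
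\end{lemma}

\begin{proof}
By inclusion--exclusion, $\sum_{i<j}|X_i\cap X_j|\ge\sum_i|X_i|-|\Omega|\ge t\eps|\Omega|$. So there are $i<j$ with $|X_i\cap X_j|\ge\eps|\Omega|/t$. Since $j-i$ divides $\ell$, we may choose $w_1,\dots,w_\ell$ by going $\ell/(j-i)$ times through the list
\[
X_i\cap X_j,\quad X_{i+1},\quad\dots,\quad X_{j-1}
\]
of $j-i$ sets, taking an arbitrary element each time. Every resulting tuple follows $X_1,\dots,X_t$, and there are at least $\eps|\Omega|/t$ options for each entry.
\end{proof}

\begin{proof}[Proof of the upper bound]
Given $\eps>0$, put $\eta=\frac12(\eps/t)^\ell$ and $M=\lceil\ell/\eta\rceil$. Let $n$ be large and let $H=(V,E)$ be an $n$-vertex $k$-graph with $\delta(H)\ge(1/t+\eps)n$. We have to find $F_\ell$ in $H$.

Choose $M$ sequences $e_1\triangleright\dots\triangleright e_t$ of $(k-1)$-sets, called \emph{rows}, so that all $Mt$ sets are pairwise disjoint. This can be done greedily: start each row with any $k-1$ unused vertices, and let $e_{i+1}$ consist of any $k-1$ unused vertices of $N(e_i)$. Let $U$ be the set of the $Mt(k-1)$ vertices used.

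Call a tuple in $V^\ell$ \emph{clean} if its entries are distinct and lie outside $U$. At most $(\ell^2+\ell|U|)n^{\ell-1}\le\eta n^\ell$ tuples are not clean. Say that a tuple \emph{fits} the row $e_1,\dots,e_t$ if it follows $N(e_1),\dots,N(e_t)$. By Lemma~\ref{lem:follow}, at least $2\eta n^\ell$ tuples fit any given row, and so at least $\eta n^\ell$ clean ones do. As $M\eta n^\ell\ge\ell n^\ell$, some clean tuple $(w_1,\dots,w_\ell)$ fits $\ell$ different rows $R_1,\dots,R_\ell$.

For each $h$, the row $R_h$ therefore contains consecutive sets $A_h\triangleright B_h$ with $w_h\in N(A_h)$ and $w_{h+1}\in N(B_h)$. This is~\eqref{eq:F}. The $2\ell$ sets $A_h,B_h$ are pairwise disjoint because the rows are different, and the $w_h$ are distinct and avoid these sets because the tuple is clean. Hence $F_\ell\subseteq H$.
\end{proof}

\subsection{Lower bound}\label{sec:lower}

For $m\ge2$, colour $n$ vertices as evenly as possible with the residues modulo $m$. As in~\cite{FC}, let $H_m(n)$ be the $k$-graph whose edges are the $k$-sets with colour sum $1$. The neighbourhood of a $(k-1)$-set $e$ consists of all vertices outside $e$ of one particular colour, so $\delta(H_m(n))\ge\lfloor n/m\rfloor-k$.

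\begin{proof}[Proof of the lower bound]
Put $a=1-k$ and $q=1+a+\dots+a^{\ell-1}$, and let $m=|a^\ell-1|=k|q|$. Since $|a|\ge2$, we have $0<|q|<m\le(k-1)^\ell+1$. It suffices to show that $H_m(n)$ contains no copy of $F_\ell$.

Suppose it does, and let $c_h$ be the colour of $w_h$. The vertices of $B_h$ lie in $N(A_h)$, as does $w_h$, so they all have colour $c_h$. The edge $B_h\cup\{w_{h+1}\}$ now gives
\begin{equation}\label{eq:rec}
c_{h+1}\equiv ac_h+1\pmod m.
\end{equation}
Applying this $\ell$ times yields $c_1\equiv a^\ell c_1+q\equiv c_1+q\pmod m$, which contradicts $0<|q|<m$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:F} and~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:Z}}\label{sec:Z}

The lower bound holds for every $L$. Indeed, take $m=|(1-k)^L-1|\le2(k-1)^L$. In a copy of $Z_L$ in $H_m(n)$, each of the $L$ sets lies in the neighbourhood of its predecessor and is thus monochromatic. The colours satisfy~\eqref{eq:rec}, which is impossible as before.

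For the upper bound, put $\alpha=d^{k-1}/2$, $t=\lceil2/\alpha^2\rceil$ and $\ell=k\cdot t!$. Let $\eps=1/t$, $\eta=\frac12(\eps/t)^\ell$ and $M=\lceil\ell/\eta\rceil$. We show that for large $n$ every $n$-vertex $k$-graph $H=(V,E)$ with $\delta(H)\ge dn$ contains $Z_{2\ell}$.

Let $\Omega=V^{(k-1)}$ and $X(e,f)=\{x\in\Omega\colon e\triangleright x\triangleright f\}$. Consider any $e\in\Omega$ and any set $U$ of at most $M(t+1)(k-1)$ vertices. Every neighbourhood contains at least $\binom{\delta(H)-|U|}{k-1}\ge\alpha|\Omega|$ members of $\Omega$ that avoid $U$. So there are at least $\alpha^2|\Omega|^2$ pairs $(x,f)$ with $e\triangleright x\triangleright f$ and $f\cap U=\varnothing$, and some $f$ avoiding $U$ has
\[
|X(e,f)|\ge\alpha^2|\Omega|\ge(1/t+\eps)|\Omega|.
\]
We can therefore greedily choose $M$ rows $e_0,\dots,e_t$, with all $M(t+1)$ sets pairwise disjoint, such that in each row the families $X_i=X(e_{i-1},e_i)$, $i\in[t]$, satisfy the hypothesis of Lemma~\ref{lem:follow}.

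Now call a tuple in $\Omega^\ell$ clean if its entries are disjoint from each other and from all sets in the rows, and say that it fits a row if it follows that row's $X_1,\dots,X_t$. Only $O(|\Omega|^\ell/n)$ tuples are not clean, so at least $\eta|\Omega|^\ell$ clean tuples fit each row. Hence some clean tuple $(x_1,\dots,x_\ell)$ fits $\ell$ different rows $R_1,\dots,R_\ell$. In $R_h$, choose $i$ with $x_h\in X_i$ and $x_{h+1}\in X_{i+1}$, and put $y_h=e_i$. Then
\[
x_1\triangleright y_1\triangleright x_2\triangleright\dots\triangleright x_\ell\triangleright y_\ell\triangleright x_1,
\]
and these $2\ell$ sets are pairwise disjoint. They form a copy of $Z_{2\ell}$. \qed

\section{Concluding Remarks}

Gao, Pikhurko, Rong and Sun~\cite{GPRS} conjectured that every rational in $[0,1)$ is the codegree Tur\'an density of a single $k$-graph. With the modulus originally used by Fang and Chen~\cite{FC}, the upper bound in Theorem~\ref{thm:F} turns out to be attained infinitely often. This confirms the conjecture for a sequence of values tending to zero.

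\begin{prop}\label{prop:exact}
Let $p$ be an odd prime dividing $k$, or let $p=2$ and $4\mid k$. If $t=p^j$ with $j\ge1$ and $\ell=\operatorname{lcm}(1,\dots,t-1)$, then $\gamma(F_\ell)=1/t$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:F}, it is enough to show that $F_\ell\not\subseteq H_t(n)$. Let $a$ and $q$ be as in Subsection~\ref{sec:lower}. A copy of $F_\ell$ would give $c_1\equiv a^\ell c_1+q$, that is, $q(1-kc_1)\equiv0\pmod t$. As $p\mid k$, this forces $t\mid q$. The lifting-the-exponent lemma states that if $p$ is odd and $p\mid a-1$, or if $p=2$ and $4\mid a-1$, then $(a^\ell-1)/(a-1)$ and $\ell$ are divisible by the same powers of $p$. So $t\mid\ell$, which is false.
\end{proof}

Every $k\ge3$ admits such a prime $p$. For instance, each of $1/3,1/9,1/27,\dots$ is the codegree Tur\'an density of a single $3$-graph. For general $\ell$ the two bounds in Theorem~\ref{thm:F} are far apart.

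\begin{prob}
Determine $\gamma(F_\ell)$ for all $k\ge3$ and $\ell\ge1$.
\end{prob}

\begin{thebibliography}{9}

\bibitem{ADLY}
J.~Ai, L.~Ding, H.~Liu and H.~Yang, \emph{Vanishing orders, suspensions and zero degree Tur\'an densities}, preprint (2026), arXiv:2603.05973.

\bibitem{E}
P.~Erd\H os, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{FC}
X.~Fang and Y.~Chen, \emph{On linear $k$-graphs with codegree Tur\'an density arbitrarily close to zero}, preprint (2026), arXiv:2606.04400.

\bibitem{GPRS}
J.~Gao, O.~Pikhurko, M.~Rong and S.~Sun, \emph{Rational codegree Tur\'an density of hypergraphs}, preprint (2026), arXiv:2601.00758.

\bibitem{LLSS}
H.~Li, W.~Liu, B.~Sch\"ulke and W.~Sun, \emph{Infinitely many accumulation points of codegree Tur\'an densities}, arXiv:2502.13485 (2025).

\bibitem{MZ}
D.~Mubayi and Y.~Zhao, \emph{Co-degree density of hypergraphs}, J. Combin. Theory Ser. A \textbf{114} (2007), 1118--1132.

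\bibitem{PSS}
S.~Piga, M.~Sales and B.~Sch\"ulke, \emph{The codegree Tur\'an density of tight cycles minus one edge}, Combin. Probab. Comput. \textbf{32} (2023), 881--884.

\bibitem{PS}
S.~Piga and B.~Sch\"ulke, \emph{Hypergraphs with arbitrarily small codegree Tur\'an density}, Bull. Lond. Math. Soc. \textbf{58} (2026), e70348.

\bibitem{W}
S.~Wang, \emph{Exact codegree Tur\'an densities of even zycles}, preprint (2026), arXiv:2611.12582.

\end{thebibliography}

\end{document}
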